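\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\curv}{curv}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
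\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ldef}{\Lambda_{\mathrm{def}}}
\newcommand{\free}[1]{\K\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Derived deformation theory of curves via necklace trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper computes, in characteristic zero, the $\Ainf$-algebra that controls the deformations of an arbitrary reduced projective curve in a smooth variety, directly from the gluing of its formal neighbourhood. For every smooth rational curve in a Calabi--Yau 3-fold the answer is a closed formula: the superpotential is a sum over trees of necklaces. This extends the theorem of Brown--Wemyss, which treats $(-3,1)$-curves with a special gluing, and in which only single necklaces appear. We also determine how far their formula remains valid. It gives the three lowest orders of the superpotential of every $(-3,1)$-curve, but there are curves for which it fails at the fourth, in all coordinates. As a further consequence, we determine which homogeneous superpotentials come from smooth rational curves.
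\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $C$ be a curve in a smooth variety $X$. The deformations of $\cO_C$, whether commutative, noncommutative or derived, are controlled by the $\Ainf$-algebra $\Ext^*_X(\cO_C,\cO_C)$. This depends only on the formal neighbourhood of $C$, which is glued from two affine charts, so the higher products ought to be visible in the gluing. The difficulty is one of ordering. The gluing consists of commutative power series, and these must be evaluated on variables that do not commute.

\medskip
Brown and Wemyss \cite{BW} overcame this for rational curves in Calabi--Yau 3-folds with normal bundle $\cO(1)\oplus\cO(-3)$, provided that the gluing has the special form studied by Ferrari \cite{Ferrari}. Here we remove the restriction on the gluing, and with it those on the normal bundle, the genus, the smoothness of the curve and the ambient variety. We then use the result to show that the special gluings do not account for all $(-3,1)$-curves, even at the level of deformation algebras.

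\subsection{Geometric Setup}\label{sub:setup}
The results are most explicit for a smooth rational curve in a Calabi--Yau 3-fold. The normal bundle is then $\cO(n)\oplus\cO(-n-2)$ for some $n\geq-1$.

Choose scalars $\lambda_{pqm}$ and $\mu_{pqm}$, where $p,q\geq0$, $p+q\geq3$ and $m\in\mathbb{Z}$. For each $(p,q)$ only finitely many may be nonzero, and $\mu_{pqm}=0$ if $pq=0$. Define $F,G\in\K[a^{\pm1}][\![u,v]\!]$ by
\begin{equation}\label{eq:theta}
F\,da+G\,du=\sum_{p,q,m}\frac{(p+q-1)!}{p!\,q!}\,a^{-m}v^q\Big(\lambda_{pqm}\,u^p\,\frac{da}{a}+\mu_{pqm}\,d(u^p)\Big),
\end{equation}
and set
\begin{equation}\label{eq:xi}
\xi=G_v\,\partial_a-F_v\,\partial_u+(F_u-G_a)\,\partial_v,\qquad \sigma=\exp\xi,
\end{equation}
where subscripts denote derivatives. Glue two copies of $\mathrm{Spf}\,\K[a][\![u,v]\!]$ along
\begin{equation}\label{eq:glue}
(a,u,v)\stackrel{a\neq0}{\longleftrightarrow}\big(\sigma(a)^{-1},\ \sigma(a)^{-n}\sigma(u),\ \sigma(a)^{n+2}\sigma(v)\big).
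\end{equation}
We show in \ref{prop:allglue} that the formal neighbourhood of \emph{every} smooth rational curve in a Calabi--Yau 3-fold has this form. If $n=1$ and the only nonzero scalars are finitely many $\lambda_{p0m}$, then $\sigma$ is the shear $v\mapsto v+F_u$. This is the gluing of \cite{BW}, whose $\lambda_{jk}$ is our $\lambda_{j+k,0,k}$.

\subsection{Necklace Trees}\label{sub:trees}
A \emph{bead} is a symbol $u_i$, of charge $i$, or a symbol $v_i$, of charge $-i-1$, where $i\in\mathbb{Z}$. A \emph{necklace} is a cyclic word in at least three beads. Suppose that it has $p$ beads $u_*$ and $q$ beads $v_*$, that its total charge is $m$, and that the beads $u_*$ contribute $m_u$ to this total. Its \emph{weight} is then $\lambda_{pqm}+m_u\,\mu_{pqm}$.

\begin{defin}\label{def:tree}
A \emph{necklace tree} $\tau$ consists of necklaces numbered $1,\dots,k$, connected into a tree by $k-1$ strings, subject to the following.
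\begin{enumerate}
\item Each string ties a bead $u_i$ to a bead $v_i$ with the same $i$. No bead lies on two strings.
\item If $i\leq n$, the $u_i$ end lies on the higher numbered of the two necklaces, and the string is called \emph{negative}. If $i>n$, it lies on the lower numbered one.
\item Every untied bead is one of $u_0,\dots,u_n$.
\end{enumerate}
The weight $\wt(\tau)$ is $(-1)^{\#\{\text{negative strings}\}}/k!$ times the product of the weights of the necklaces.
\end{defin}

Draw $\tau$ in the plane and walk clockwise around its outside, writing $x_i$ for each untied bead $u_i$. This gives a cyclic word $p_\tau$. For example, when $n=1$ the tree
\begin{center}
\begin{tikzpicture}
\draw (0,0) circle (0.6); \draw (3.2,0) circle (0.7);
\draw[thick] (0.6,0)--(2.5,0);
\node at (0,0) {$1$}; \node at (3.2,0) {$2$};
\foreach \t/\l in {120/1,240/0}{\filldraw[fill=white] (\t:0.6) circle (2pt); \node at (\t:0.92) {$u_{\l}$};}
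\filldraw[fill=white] (0.6,0) circle (2pt); \node at (0.9,0.22) {$u_2$};
\begin{scope}[shift={(3.2,0)}]
\foreach \t in {108,36,-36,-108}{\filldraw[fill=white] (\t:0.7) circle (2pt); \node at (\t:1.02) {$u_1$};}
\filldraw (180:0.7) circle (2pt); \node at (-1,0.22) {$v_2$};
\end{scope}
\end{tikzpicture}
\end{center}
has $p_\tau=x_0x_1^5$ and $\wt(\tau)=\frac12\lambda_{303}(\lambda_{411}+4\mu_{411})$.

A \emph{root} is a choice of untied bead, and starting the walk there makes $p_\tau$ an ordinary word. Let $\mathsf{c}(i_0,\dots,i_l)$ be the sum of the weights of the rooted necklace trees with word $x_{i_0}\cdots x_{i_l}$, taken up to isomorphism. This is a finite sum. Indeed, a tree whose necklaces have lengths $l_1,\dots,l_k$ has
\begin{equation}\label{eq:count}
2+\textstyle\sum_j(l_j-2)
\end{equation}
untied beads, so there are finitely many shapes. For each shape only finitely many charges give a nonzero weight, and these charges and the untied beads determine the tied beads, by pruning leaves. Finally, set
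\begin{equation}\label{eq:W}
\sW=\sum_{\tau}\frac{\wt(\tau)}{|\Aut\tau|}\,p_\tau\ \in\ \free{x_0,\dots,x_n},
\end{equation}
summed over unrooted trees, and considered up to cyclic rotation.

The trees with a single necklace contribute $\sum\lambda_{p0m}\cN^{p}_{m}$, where
\[
\cN^{p}_{m}=\frac1p\sum_{i_1+\dots+i_p=m}x_{i_1}\cdots x_{i_p}.
\]
We call any sum of multiples of the $\cN^p_m$, with $p\geq3$, a \emph{necklace potential}. For $n=1$ the $\cN^p_m$ are the free necklace polynomials of \cite{BW}, and for general $n$ they appear in \cite{BBR}.

\subsection{Main Results}
The first result needs no hypothesis on the gluing or on the normal bundle.

\begin{thm}[\ref{thm:rational}]\label{intro:rational}
Let $C$ be any smooth rational curve in a Calabi--Yau \textnormal{3}-fold $X$, with neighbourhood written as in \eqref{eq:glue}. Then $\RHom_X(\cO_C,\cO_C)$ is quasi-isomorphic to the following strictly unital $\Ainf$-algebra. It has basis $1$, $\{\mathsf{x}_i\}_{i=0}^n$, $\{\mathsf{X}_i\}_{i=0}^n$, $\mathfrak{s}$, in degrees $0,1,2,3$ respectively.
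\begin{enumerate}
\item For all $l\geq2$,
\[
\mathsf{m}_l(\mathsf{x}_{i_1},\dots,\mathsf{x}_{i_l})=\sum_{j=0}^n\mathsf{c}(j,i_1,\dots,i_l)\,\mathsf{X}_j.
\]
\item Apart from those involving $1$, the remaining nonzero products of basis elements are $\mathsf{m}_2(\mathsf{X}_i,\mathsf{x}_i)=\mathfrak{s}=-\mathsf{m}_2(\mathsf{x}_i,\mathsf{X}_i)$.
\end{enumerate}
\end{thm}

For the gluings of \cite{BW} every bead $v_i$ forces weight zero, so only single necklaces survive and \ref{intro:rational} becomes \cite[1.1]{BW}. In general the coefficients $\mathsf{c}$ are invariant under rotating and reversing their arguments, because the weights are, but not under all permutations.

Theorem~\ref{intro:rational} is a special case of a formula for all curves. The gluing of any curve neighbourhood is described by a formal vector field $\xi=\xi^a\partial_a+\sum\xi^i\partial_{z_i}$, where $a$ is a coordinate along the curve and the $z_i$ are normal coordinates. This moves the graph of a function $Z(a)$ with velocity $\xi^i-\xi^a\,dZ_i/da$. In \ref{def:V} we symmetrise this expression to obtain an operator $\cV$. In \S\ref{sub:paths} we write down a DG-algebra $\cT$ of differential forms on an interval, which does not involve $\xi$. Let $\pi$ and $h$ be the projection and the homotopy of a splitting of the complex $\cT$, as in \S\ref{sub:general}.

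\begin{thm}[\ref{thm:main}, \ref{thm:CY}]\label{intro:general}
Let $C$ be a reduced projective curve in a smooth variety $X$, and let $\cF$ be a torsion-free coherent sheaf on $C$.
\begin{enumerate}
\item The minimal model of $\RHom_X(\cF,\cF)$ is given by the recursion
\[
\cZ=\omega-hQ(\cZ),\qquad d\omega=-\pi Q(\cZ),\qquad\text{where }Q(\cZ)=\cZ^2-\chi_+ds\,\cV(\cZ).
\]
Here $\omega$ is the universal element of $\Ext^*_X(\cF,\cF)$, and $d$ is dual to $\sum\mathsf{m}_l$.
\item If $C$ is smooth and connected, of any genus, $\cF$ is a simple vector bundle and $X$ is a Calabi--Yau \textnormal{3}-fold, then for the splitting of \S\ref{sub:CY} this $d$ is the Ginzburg differential of a superpotential.
\end{enumerate}
\end{thm}

Thus each $\mathsf{m}_l$ is a finite sum over planar trees. Taking $\cF=\bigoplus\cO_{C_i}$ covers unions of curves with arbitrary intersections. The maps $\pi$ and $h$ are explicit when $C$ is smooth. When $C$ is singular they are left as a choice in linear algebra, and we do not claim a cyclic form.

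It was suggested in \cite[\S1.1]{BW} that the special gluings should be representative of all $(-3,1)$-curves, and they do account for all smooth single-curve flops \cite[1.8]{Wemyss}. So one might hope that the trees can always be removed by changing coordinates. The next result says exactly how far this is possible.

\begin{thm}[\ref{cor:leading}, \ref{thm:counter}]\label{intro:sharp}
Consider $(-3,1)$-curves in Calabi--Yau \textnormal{3}-folds.
\begin{enumerate}
\item For every such curve the charts can be chosen so that either $\sW=0$, or $\sW$ has order $\nu$ and agrees with a necklace potential in degrees $\nu$, $\nu+1$ and $\nu+2$.
\item For each $\nu\geq16$ there is such a curve, in a smooth quasi-projective \textnormal{3}-fold with trivial canonical bundle, for which $\sW$ has order $\nu$ and \textnormal{(1)} cannot be extended to degree $\nu+3$. In no minimal model are its products on degree one inputs independent of the order of the inputs.
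\end{enumerate}
\end{thm}

The bound $16$ is what the proof gives, and we do not claim that it is optimal.

\subsection{Corollaries}
Write $\Ldef$ for the noncommutative deformation algebra of $\cO_C$. It is known abstractly to be a Jacobi algebra (see \cite{Segal,VdB,HK}), and \ref{intro:rational} supplies the potential.

\begin{cor}[\ref{cor:NC}]
For every smooth rational curve in a Calabi--Yau \textnormal{3}-fold, $\Ldef\cong\Jac(\sW)$, with $\sW$ as in \eqref{eq:W}.
\end{cor}

The problem of finding restrictions on the potentials that occur is raised in \cite[\S1.4]{BW}. For homogeneous potentials there is a complete answer.

\begin{cor}[\ref{cor:realise}]
Let $\sW'$ be a nonzero potential of order at least three, in at least two variables. If $\Jac(\sW')$ is the deformation algebra of a smooth rational curve in a Calabi--Yau \textnormal{3}-fold, then after a linear change of variables the lowest order term of $\sW'$ is a necklace potential. If $\sW'$ is homogeneous, the converse holds.
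\end{cor}

For instance, no potential in two variables with lowest order term $x^2y^2$ or $xyxy$ occurs.

\subsection{Relationship to Earlier Work}
Commutative deformations were computed from gluing data by Namba \cite{Namba} and Katz \cite{Katz}, and expressed as critical loci in all genera by Clemens \cite{Clemens}. On the noncommutative side, \cite{BW} builds on \cite{Ferrari,AK}. Bonelli, Bonora and Ricco \cite[\S2.3]{BBR} meet the ordering problem for more general gluings, and avoid it by restricting to shears. Ricco \cite{Ricco} proposes a potential in any genus when the neighbourhood retracts onto the curve.

Several ingredients below are borrowed. Symmetrised orderings are familiar from Myers \cite{Myers} and Ferrari. The operator $\cV$ is in essence the Hochschild--Kostant--Rosenberg map composed with the Fourier transform used by Cattaneo and Felder \cite{CF}. The recursion in \ref{intro:general} is homotopy transfer \cite{Kadeishvili,KS}. What has to be proved is that the flow of $\cV$ transports Koszul complexes correctly, which is \ref{prop:flow}. Since a curve needs only two charts, no higher coherences are then required.

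\subsection*{Conventions}
The field $\K$ is algebraically closed of characteristic zero. This is needed for $\exp$, $\log$ and symmetrisation, whereas the special formula of \cite{BW} holds in all characteristics. Only the completion of $X$ along $C$ is used, so $X$ may be a smooth formal scheme, and \emph{Calabi--Yau} means that the canonical bundle is trivial on this completion. Commutators are graded, and the Koszul sign rule is in force.

\section{Setup and Preliminaries}
This section puts the neighbourhood of a curve into a standard form, and recalls how $\Ainf$-structures are encoded by Maurer--Cartan elements. Throughout, $\dim X=r+1\geq2$, the reduced projective curve $C\subset X$ has ideal $I$, and $\cF$ is a torsion-free coherent sheaf on $C$.

\subsection{Charts}
For an affine open $C_*\subset C$, let $R_*$ be the ring of functions on the completion of $X$ along $C_*$. If $C_*=\Spec B_*$ is smooth, with normal bundle $N$, a \emph{linearisation} is an isomorphism $\widehat{\Sym}_{B_*}N^\vee\to R_*$ that induces the identity on associated graded rings. Linearisations exist, since $B_*$ is smooth and $N^\vee$ is projective.

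\begin{lemma}\label{lem:charts}
There are a cover $C=C_1\cup C_2$ by dense affine opens, a smooth curve $\Spec D$ with an \'etale coordinate $a$, and a closed embedding $C_1\subset\Spec D[\zeta_1,\dots,\zeta_r]$, such that the following hold.
\begin{enumerate}
\item $C_1$ is finite over $D$, and $R_1$ is the completion of $D[\zeta]$ along $C_1$.
\item $C_2$ is smooth.
\item $C_{12}=C_1\cap C_2$ is the preimage of an open subset $\Spec D_0\subset\Spec D$ and is \'etale over it, and $\cF$ is free on each component of $C_{12}$.
\end{enumerate}
If $C$ is smooth we may take $C_1=\Spec D$, embedded as $\zeta=0$.
\end{lemma}
\begin{proof}
If $C$ is smooth, take $C_1$ so small that it has an \'etale coordinate and that $N$ and $\cF$ are trivial, and linearise. Let $C_2$ be any dense affine open containing $C\setminus C_1$.

Otherwise let $S$ be the singular locus. Choose a function $a$ on $C$ which is regular near $S$, has nonzero differential at each point of $S$, and is nonconstant on each component. It defines a finite map $C\to\mathbb{P}^1$. Over $\mathbb{A}^1$, lift $a$ to the completion of $X$. After adding an element of $I$, the lift has nonzero differential at each point of the finite set $S'=a^{-1}(a(S))$. Choose $\zeta_1,\dots,\zeta_r$ such that $(a,\zeta)$ separates the points of $S'$ and gives local coordinates at each of them. Since $a$ is finite on $C$, there is an open neighbourhood $\Spec D$ of $a(S)$ over which $(a,\zeta)$ is \'etale and embeds $C$. Its preimage $C_1$ satisfies (1). For $C_2$, remove from $C$ the fibres over a sufficiently large finite subset of $\Spec D$.
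\end{proof}

\begin{setup}\label{setup}
Fix data as in \ref{lem:charts}, a linearisation of $C_2$, and a trivialisation of $\cF$ on $C_{12}$. Write $C_{12}=\Spec B$ and $R=R_{12}$, and use a prime for $d/da$. Since $B$ is \'etale over $D$, the map $D\to R$ extends uniquely to a section $B\to R$. Let $\bar\zeta_i$ be the restriction of $\zeta_i$ to the curve and set $z_i=\zeta_i-\bar\zeta_i$. Then
\[
R=B[\![z_1,\dots,z_r]\!].
\]
This is a linearisation of $C_{12}$, and we let $\eta_1,\dots,\eta_r$ be the frame of $N$ dual to the $z_i$. The linearisation coming from $C_2$ is this one followed by an automorphism $\sigma$ of $R$, with $(\sigma-1)I^k\subset I^{k+1}$ for all $k\geq 0$. Hence $\sigma=\exp\xi$ for a unique derivation
\[
\xi=\xi^a\partial_a+\textstyle\sum_i\xi^i\partial_{z_i},\qquad \xi^a\in I,\quad\xi^i\in I^2.
\]
\end{setup}

\subsection{Calabi--Yau Gluings}
Suppose that $C$ is smooth and that $X$ is a Calabi--Yau 3-fold with volume form $\Omega$. The induced isomorphism $\bigwedge^2N\cong\omega_C$ defines a volume form $\Omega_0$ on the total space of $N$. Write $u=z_1$ and $v=z_2$, with the frame scaled so that $\Omega_0=da\wedge du\wedge dv$.

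\begin{lemma}\label{lem:volume}
Both linearisations can be chosen to identify $\Omega$ with $\Omega_0$. Then $\xi$ is divergence free, that is, $\partial_a\xi^a+\partial_u\xi^u+\partial_v\xi^v=0$.
\end{lemma}
\begin{proof}
In any linearisation $\Omega=f\Omega_0$ with $f\equiv1$ modulo $I$. Scaling the fibres by a function $g\equiv1$ multiplies $\Omega_0$ by $(1+\frac12\mathsf{E})(g^2)$, where $\mathsf{E}$ is the Euler vector field. As $1+\frac12\mathsf{E}$ is invertible, we can make this equal to $f$. Then $\sigma$ preserves $\Omega_0$, and hence so does its logarithm.
\end{proof}

\begin{prop}\label{prop:allglue}
The formal neighbourhood of every smooth rational curve in a Calabi--Yau \textnormal{3}-fold has the form \eqref{eq:glue}. If $n\geq1$ then, writing $M=np-(n+2)q$, we may assume that
\begin{equation}\label{eq:normal}
\mu_{pqm}=0\text{ unless }0<m<M,\qquad \lambda_{pqm}=0\text{ unless }M>0\text{ and }0\leq m\leq M.
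\end{equation}
\end{prop}
\begin{proof}
Use the standard cover of $\mathbb{P}^1$, with $\eta_1$ and $\eta_2$ generating $\cO(n)$ and $\cO(-n-2)$ over $C_1=\Spec\K[a]$, and apply \ref{lem:volume}. Set
\[
G=\int_0^v\xi^a\,dv,\qquad F=-\int_0^v\xi^u\,dv+\int_0^u\xi^v|_{v=0}\,du.
\]
Then $F\in I^3$ and $G\in vI$, so they have the form \eqref{eq:theta}. Since $\xi$ is divergence free, \eqref{eq:xi} holds. Equivalently $\iota_\xi\Omega_0=-d\theta$, where $\theta=F\,da+G\,du$.

For the second claim, grade forms by their degree in $u,v,du,dv$. Let $\vartheta$ be a $1$-form of degree $k\geq3$ on the total space of $N|_{C_i}$. Exponentiating the corresponding divergence free vector field changes the $i$th linearisation. By the Baker--Campbell--Hausdorff formula, this adds $\pm d\vartheta$ to the degree $k$ part of $d\theta$, and does not affect lower degrees. Over $C_1$ the available forms include
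\[
a^{-m}u^pv^q\,da/a\quad(m<0),\qquad a^{-m}v^q\,d(u^p)\quad(m\leq0).
\]
Over $C_2$ the coordinates are $a^{-1},a^{-n}u,a^{n+2}v$, so the available forms include
\[
a^{-m}u^pv^q\,da/a\quad(m>M),\qquad a^{-m}v^q\big(d(u^p)-np\,u^p\,da/a\big)\quad(m\geq M).
\]
Use these to remove first the $\mu_{pqm}$ outside $0<m<M$, then the $\lambda_{pqm}$ outside $0\leq m\leq M$. If $M=0$ then $np\neq0$, and the difference of the two right hand forms with $m=0$ removes $\lambda_{pq0}$. Now induct on $k$; the process converges $I$-adically.
\end{proof}

\subsection{Recap on Maurer--Cartan Elements}\label{sub:MC}
A \emph{complete} DG-algebra is an augmented DG-algebra $(\Gamma=\K\oplus\m,d)$ which is $\m$-adically complete as a graded algebra, with each $\Gamma/\m^k$ finite dimensional. We write $\hot$ for the $\m$-adically completed tensor product. A \emph{Maurer--Cartan element} of a DG-algebra $(\cC,\partial)$ over $\Gamma$ is a degree one element $Y\in\m\hot\cC$ with $(d+\partial)Y+Y^2=0$.

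Let $\sH$ be a finite dimensional graded vector space with basis $e_i$. Let $\Gamma_\sH$ be the completed free algebra on generators $x_i$ of degree $1-|e_i|$, and set $\omega=\sum x_ie_i$. Dualising the bar construction gives the following standard facts \cite{Keller}.
\begin{enumerate}
\item Minimal $\Ainf$-structures on $\sH$ correspond to differentials $d$ on $\Gamma_\sH$ with all $dx_i\in\m^2$. Up to the Koszul sign, the coefficient of $x_{i_1}\cdots x_{i_l}$ in $dx_j$ is the coefficient of $e_j$ in $\mathsf{m}_l(e_{i_1},\dots,e_{i_l})$.
\item $\Ainf$-morphisms $\sH\to\cC$ correspond to Maurer--Cartan elements $Y$ over $\Gamma_\sH$. The morphism is a quasi-isomorphism if $Y\equiv\sum x_ic_i$ modulo $\m^2$, where the $c_i$ give a basis of $\mathrm{H}^*(\cC)$.
\end{enumerate}
When $\End(\cF)=\K$ we apply this to $\Ext^{>0}_X(\cF,\cF)$ only, and adjoin a strict unit. In this \emph{reduced} case $\Gamma_\sH$ lies in degrees $\leq0$, and $\mathrm{H}^0(\Gamma_\sH)$ is the noncommutative deformation algebra of $\cF$ (see \cite{Segal,Kawamata} and \cite[\S6.1]{BW}).

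\section{Constructing the DG-model}
This section compares an algebra of forms on an interval, perturbed by $\xi$, with $\RHom_X(\cF,\cF)$. The key step is \S\ref{sub:flow}. We work under Setup~\ref{setup}.

\subsection{Koszul Resolutions}
Let $\bigwedge(\eta)$ be the exterior algebra on the $\eta_i$, in degree $1$, and $\bigwedge(\epsilon)$ the one on dual generators $\epsilon_i$ of degree $-1$. On $\bigwedge(\epsilon)$ the $\epsilon_i$ act by multiplication and the $\eta_i$ by contraction, so that $[\epsilon_i,\eta_j]=\delta_{ij}$. Consider the DG-algebras
\begin{align*}
A_1&=\End_D(\cF(C_1))\otimes\textstyle\bigwedge(\eta),& A_0&=A_1\otimes_DD_0,\\
A_2&=\mathrm{H}^0(C_2,\mathscr{E}nd\,\cF\otimes\textstyle\bigwedge N),& A&=\End_B(\cF(C_{12}))\otimes\textstyle\bigwedge(\eta).
\end{align*}
The top two have differential $[\sum\bar\zeta_i\eta_i,-]$, and the bottom two have zero differential. There are inclusions $A_1\subset A_0\supset A\supset A_2$.

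The module $\cF(C_1)$ is projective over $D$, so $\cF$ has the projective Koszul resolutions
\begin{align*}
\cK_1&=R_1\otimes_D\cF(C_1)\otimes\textstyle\bigwedge(\epsilon),&&\text{with differential }\kappa_1=\textstyle\sum(\bar\zeta_i-\zeta_i)\eta_i,\\
\cK&=R\otimes_B\cF(C_{12})\otimes\textstyle\bigwedge(\epsilon),&&\text{with differential }\kappa=-\textstyle\sum z_i\eta_i.
\end{align*}
In the first line $\bar\zeta_i$ acts on $\cF$ and $\zeta_i$ acts on $R_1$. Let $\cK_2$ be the resolution over $R_2$ built in the same way as $\cK$, from the linearisation of $C_2$, and set $\cK_0=R\otimes_{R_1}\cK_1$. The natural surjection $\rho\colon\cK_0\to\cK$ is a map of resolutions, and it commutes with the action of $A$.

\begin{lemma}\label{lem:local}
The actions $A_*\to\End(\cK_*)$ are quasi-isomorphisms of \textnormal{DG}-algebras, and so is the inclusion $A\subset A_0$.
\end{lemma}
\begin{proof}
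In each case the composite with the quasi-isomorphism $\End(\cK_*)\to\Hom(\cK_*,\cF)$ is an isomorphism. Under these isomorphisms $A\subset A_0$ becomes $\Hom(\rho,\cF)$.
\end{proof}

Since $\cF$ is trivialised on $C_{12}$, the elements of $\cE=\End_R(\cK)$ are matrices over $R$, and $\sigma$ and $\xi$ act on them entrywise. By the definition of $\sigma$, the complex $R\otimes_{R_2}\cK_2$ is the module $\cK$ with differential $\sigma(\kappa)$, on which $f\in A_2$ acts as $\sigma(f)$. Call this complex $\cK^\sigma$.

\subsection{The Symmetrised Flow}\label{sub:flow}
Let $\Gamma$ be complete, and let $Z\in\m\hot A$ have degree one. Set
\[
Z_i=\partial Z/\partial\eta_i=[\epsilon_i,Z],
\]
which has degree zero. For $f\in R=B[\![z]\!]$ and an element $Y$, define $\{fY\}$ by replacing each monomial $z_{i_1}\cdots z_{i_k}Y$ by the average of the products of $Z_{i_1},\dots,Z_{i_k},Y$ in all orders. Coefficients in $B$ are central, and are left alone.

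\begin{defin}\label{def:V}
Set $\cV(Z)=\sum_i\{\xi^i\eta_i\}-\{\xi^aZ'\}$.
\end{defin}

This has degree one. Since $\xi^i\in I^2$ and $\xi^a\in I$, every term contains at least two factors from among the $Z_i$ and $Z'$. The same definition applies when $Z$ depends polynomially on a parameter $s$, and a dot denotes $d/ds$. The next lemma does not use $d^2=0$.

\begin{lemma}\label{lem:Vclosed}
If $dZ+Z^2\in\m^k\hot A$, then $d\cV(Z)+[Z,\cV(Z)]\in\m^{k+1}\hot A$.
\end{lemma}
\begin{proof}
The derivation $d+[Z,-]$ kills $B$ and the $\eta_i$. It sends $Z_i$ to $-\partial(dZ+Z^2)/\partial\eta_i$, and $Z'$ to $(dZ+Z^2)'$. Apply the Leibniz rule.
\end{proof}

\begin{prop}\label{prop:flow}
Suppose that $Z\in\m\hot A[s]$ has degree one, and that $dZ+Z^2=0$ and $\dot Z=\cV(Z)$. Then there is a unit $g^+\in\Gamma\hot\cE$ of degree zero, natural in $\Gamma$, such that
\[
\big(d+\sigma(\kappa)+\sigma(Z(1))\big)\,g^+=g^+\big(d+\kappa+Z(0)\big)
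\]
as operators on $\Gamma\hot\cK$. Its reduction $g^+_0$ modulo $\m$ is independent of $Z$, and is the identity modulo $I$.
\end{prop}
\begin{proof}
Work in $\Gamma\otimes\cE[s]$, completed with respect to $\m+I$. The derivation $\nabla=d+[\kappa+Z,-]$ squares to zero. It kills $R$, the $\eta_i$, the $Z_i$ and $Z'$. Moreover
\[
\nabla\epsilon_i=[\kappa+Z,\epsilon_i]=Z_i-z_i.
\]
Take a word occurring in $\cV(Z)$, and replace its letters $Z_i$ by $z_i$, one at a time from the left. Each step subtracts $\pm\nabla$ of the word that has $\epsilon_i$ in the position being changed. The $z_i$ are central, so at the end the order of the letters no longer matters. Summing over all words,
\[
\cV(Z)-\Big(\sum\xi^i\eta_i-\xi^aZ'\Big)=\nabla\gamma
\]
for an explicit $\gamma$ of degree zero. Each word in $\gamma$ retains at least one letter $z_i$, $Z_i$ or $Z'$, and their number grows with the length of the word. So the sum converges, and $\gamma$ lies in the ideal generated by $\m+I$.

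Now $\xi(\kappa)=-\sum\xi^i\eta_i$ and $\xi(Z)=\xi^aZ'$, so the identity reads $\dot Z+\xi(\kappa+Z)=\nabla\gamma$. Put $\sigma_s=\exp(s\xi)$ and $\mathbb{D}_s=d+\sigma_s(\kappa+Z(s))$. Then
\[
\dot{\mathbb{D}}_s=\sigma_s(\nabla\gamma)=[\mathbb{D}_s,\sigma_s(\gamma)].
\]
Solve $\dot g=-\sigma_s(\gamma)\,g$ with $g(0)=1$ by iteration, which converges. The derivative of $g^{-1}\mathbb{D}_sg$ is zero, so $g^+=g(1)$ satisfies the required equation. Modulo $\m$, the element $\gamma$ is independent of $Z$ and lies in $I\cE[s]$, which gives the last statement.
\end{proof}

\subsection{The \v{C}ech Algebra}
By \ref{prop:flow} with $Z=0$, the map $g_0=g_0^+\rho\colon\cK_0\to\cK^\sigma$ is a map of resolutions of $\cF(C_{12})$. Define
\[
\cC=\End(\cK_1)\oplus\End(\cK_2)\oplus\Hom_R(\cK_0,\cK^\sigma)[-1],
\]
with product and differential given by viewing its elements as triangular endomorphisms of the cone of $g_0$.

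\begin{lemma}\label{lem:Cech}
The \textnormal{DG}-algebra $\cC$ is quasi-isomorphic to $\RHom_X(\cF,\cF)$.
\end{lemma}
\begin{proof}
Let $\cJ$ be an injective resolution of $\cF$ by quasi-coherent sheaves supported on $C$, so that $\cJ(C_*)$ is a complex of $R_*$-modules. The \v{C}ech complex
\[
\mathscr{M}=\Hom(\cK_1,\cJ(C_1))\oplus\Hom(\cK_2,\cJ(C_2))\oplus\Hom(\cK_0,\cJ(C_{12}))[-1]
\]
is a DG-bimodule over $\End(\cJ)$ and $\cC$. The two augmentations define a cocycle in $\mathscr{M}$, and acting on it gives maps $\End(\cJ)\to\mathscr{M}\leftarrow\cC$. By Mayer--Vietoris and the flatness of completion, both are quasi-isomorphisms. Hence the triangular DG-algebra $\End(\cJ)\oplus\cC\oplus\mathscr{M}[-1]$, with differential twisted by the cocycle, projects quasi-isomorphically onto both $\End(\cJ)$ and $\cC$.
\end{proof}

\subsection{The Algebra of Paths}\label{sub:paths}
Let $\cT$ be the DG-algebra of forms $w=w_0(s)+ds\,w_1(s)$ on the interval $[-1,1]$ such that
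\begin{itemize}
\item on $[-1,0]$, $w$ is polynomial with values in $A_0$;
\item on $[0,1]$, $w$ is polynomial with values in $A$;
\item $w_0$ is continuous at $0$, with $w_0(-1)\in A_1$ and $w_0(1)\in A_2$.
\end{itemize}
Its differential $\partial$ is the sum of the de Rham and internal differentials. Call $w$ \emph{special} if $w_1=0$ on $[0,1]$. Let $\cT^\circ\subset\cT$ be the subcomplex of special forms with $w_0$ constant on $[0,1]$. The quotient $\cT/\cT^\circ$ is the complex of $A$-valued forms on $[0,1]$ that vanish at $1$, which is acyclic.

Write $\chi_-$ and $\chi_+$ for the indicator functions of the two halves of the interval. For $\cZ=Z+ds\,\beta\in\m\hot\cT$ of degree one, set
\[
Q(\cZ)=\cZ^2-\chi_+ds\,\cV(Z)\ \in\ \m^2\hot\cT.
\]
If $\cZ$ is special, then the equation
\begin{equation}\label{eq:MC}
(d+\partial)\cZ+Q(\cZ)=0
\end{equation}
says that each $Z(s)$ is a Maurer--Cartan element, and that
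\begin{equation}\label{eq:ODE}
\dot Z=[d+\kappa_1+Z,\beta]\ \text{ on }[-1,0],\qquad \dot Z=\cV(Z)\ \text{ on }[0,1].
\end{equation}

\begin{prop}\label{prop:compare}
Every special solution $\cZ$ of \eqref{eq:MC} determines a Maurer--Cartan element $\Phi(\cZ)$ of $\cC$, naturally in $\Gamma$. There is a quasi-isomorphism of complexes $\phi\colon\cT^\circ\to\cC$ such that $\Phi=1\otimes\phi$ whenever $\m^2=0$.
\end{prop}
\begin{proof}
On $[-1,0]$ solve $\dot g=-\beta g$ with $g(-1)=1$, and put $g^-=g(0)$. As in the proof of \ref{prop:flow}, \eqref{eq:ODE} shows that $g^-$ intertwines $d+\kappa_1+Z(-1)$ with $d+\kappa_1+Z(0)$. Since $Z(0)$ takes values in $A$, the map $\rho$ intertwines the latter with $d+\kappa+Z(0)$. By \ref{prop:flow}, $g^+\rho g^-$ is therefore a chain map from $\Gamma\hot\cK_0$ twisted by $Z(-1)$ to $\Gamma\hot\cK^\sigma$ twisted by $Z(1)$. So the differential of its cone squares to zero, which says that
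\[
\Phi(\cZ)=\big(Z(-1),\ Z(1),\ g^+\rho g^--g_0\big)
\]
is a Maurer--Cartan element.

Suppose that $\m^2=0$. Then $Q=0$, and the special solutions are the degree one cocycles in $\m\otimes\cT^\circ$. Further, $g^-=1-\int\beta\,ds$, and the formula for $\gamma$ shows that $g^+-g^+_0$ is obtained from $Z(1)$ by a fixed linear map $A\to\cE$. Thus $\Phi=1\otimes\phi$ for a linear map $\phi$. Taking $\m$ to be a two-term acyclic complex shows that $\phi$ is a chain map.

By construction $\phi$ is compatible with the surjections $\cT^\circ\to A_1\oplus A_2$ and $\cC\to\End(\cK_1)\oplus\End(\cK_2)$. The kernel of the first consists of the $A_0$-valued forms on $[-1,0]$ vanishing at both ends. On this kernel $\phi$ is, up to sign, $w\mapsto g_0\int w_1\,ds$, which is a quasi-isomorphism onto the kernel of the second by \ref{lem:local}. Now apply \ref{lem:local} again, and the five lemma.
\end{proof}

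\section{The \texorpdfstring{$\Ainf$}{A-infinity} Minimal Model}
This section solves \eqref{eq:MC} universally, first for all curves, and then more and more explicitly for smooth curves, for smooth curves in Calabi--Yau 3-folds, and for rational curves.

\subsection{All Curves}\label{sub:general}
Choose a graded splitting
\[
\cT=\sH\oplus\sL\oplus\partial\sL,\qquad\ker\partial=\sH\oplus\partial\sL,
\]
in which $\sH$ and $\sL$ consist of special forms. This is possible because every form is special up to a coboundary. Note that $\sH\subset\cT^\circ$. By \ref{lem:Cech} and \ref{prop:compare}, $\sH\cong\Ext^*_X(\cF,\cF)$ is finite dimensional. Let $\pi$ be the projection onto $\sH$. Let $h$ be the inverse of $\partial\colon\sL\to\partial\sL$, extended by zero on $\sH\oplus\sL$. Take $\Gamma=\Gamma_\sH$ and $\omega$ as in \S\ref{sub:MC}.

\begin{thm}\label{thm:main}
There is a unique $\cZ\in\m\hot\cT$ with $\cZ=\omega-hQ(\cZ)$. The derivation $d$ of $\Gamma$ defined by $d\omega=-\pi Q(\cZ)$ squares to zero, and $\cZ$ satisfies \eqref{eq:MC}. The corresponding $\Ainf$-structure on $\sH$ is a minimal model of $\RHom_X(\cF,\cF)$. If $\End(\cF)=\K$, the same holds in the reduced case.
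\end{thm}
\begin{proof}
Since $Q$ has order at least two, $\cZ$ exists and is unique by iteration, and $d\m\subset\m^2$. In the reduced case $Q(\cZ)$ has no component in $\cT^0$, for degree reasons, so the definition of $d$ still makes sense.

Set $\Theta=(d+\partial)\cZ+Q(\cZ)$. As $\cZ-\omega\in\m\hot\sL$, the component of $\Theta$ in $\sH$ is $d\omega+\pi Q(\cZ)=0$, and its component in $\partial\sL$ is $\partial\cZ+\partial hQ(\cZ)=0$. Hence $\Theta\in\m\hot\sL$, so $\Theta=h\partial\Theta$. Applying $d+\partial+[\cZ,-]$ to the definition of $\Theta$ gives the Bianchi identity
\begin{equation}\label{eq:Bianchi}
(d+\partial)\Theta+[\cZ,\Theta]=d^2\cZ+\chi_+ds\,\big(d\cV(Z)+[Z,\cV(Z)]\big).
\end{equation}
Suppose that $\Theta\in\m^k\hot\cT$. On $[0,1]$ the part of $\Theta$ without $ds$ is $dZ+Z^2$. So by \ref{lem:Vclosed} the last term of \eqref{eq:Bianchi} lies in $\m^{k+1}\hot\cT$, as does $[\cZ,\Theta]$. Since $h$ kills $d\Theta$ and $d^2\cZ$, it follows that $\Theta=h\partial\Theta\in\m^{k+1}\hot\cT$. By induction $\Theta=0$. Then \eqref{eq:Bianchi} gives $d^2\cZ=0$, and applying $\pi$ gives $d^2\omega=0$.

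Thus $\cZ$ is a special solution of \eqref{eq:MC} over the complete DG-algebra $\Gamma$. By \ref{prop:compare}, $\Phi(\cZ)$ is a Maurer--Cartan element of $\cC$, congruent to $\sum x_i\phi(e_i)$ modulo $\m^2$. It defines an $\Ainf$-quasi-isomorphism by \S\ref{sub:MC}, and \ref{lem:Cech} completes the proof.
\end{proof}

Expanding the recursion writes $\mathsf{m}_l$ as a sum over planar rooted trees with $l$ leaves. Each vertex with $k\geq2$ inputs carries the $k$-linear part of $Q$, each internal edge carries $-h$, and the root carries $-\pi$.

\subsection{Smooth Curves}
Let $C$ be smooth, with $C_1=\Spec D$. Then $A_0=A$, and all internal differentials vanish. Put $H^0=A_1\cap A_2$, and choose graded complements so that
\begin{equation}\label{eq:split}
A=H^0\oplus A_1^\circ\oplus A_2^\circ\oplus H^1,\qquad A_i=H^0\oplus A_i^\circ.
\end{equation}
Thus $H^j\cong\mathrm{H}^j(C,\mathscr{E}nd\,\cF\otimes\bigwedge N)$. Let $\pi_j$ be the projection onto $H^j$. We may take
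\[
\sH=H^0\oplus\chi_-ds\,H^1,\qquad \sL=\Big\{w_0\ \Big|\ \int_{-1}^0\pi_0w_0\,ds=0\Big\}.
\]
Then $h$ is integration. Precisely, $h(ds\,f)$ is the primitive of $f-\chi_-\int_{-1}^1\pi_1f\,ds$ whose components in $A_2^\circ\oplus H^1$ vanish at $-1$, whose component in $A_1^\circ$ vanishes at $1$, and whose component in $H^0$ has integral zero over $[-1,0]$.

Write $\omega=\alpha+\chi_-ds\,\beta$, where $\alpha\in\m\otimes H^0$ and $\beta\in\m\otimes H^1$. Then $\cZ=Z+\chi_-ds\,\beta$, and by \ref{thm:main}
\begin{equation}\label{eq:BVP}
\begin{gathered}
\dot Z=d\beta+[Z,\beta]\ \text{ on }[-1,0],\qquad\dot Z=\cV(Z)\ \text{ on }[0,1],\\
Z(-1)\in\m\hot A_1,\qquad Z(1)\in\m\hot A_2,\qquad\int_{-1}^0\pi_0Z\,ds=\alpha.
\end{gathered}
\end{equation}

\subsection{Calabi--Yau 3-folds}\label{sub:CY}
Now let $C$ be smooth and connected, let $X$ be a Calabi--Yau 3-fold linearised as in \ref{lem:volume}, and let $\End(\cF)=\K$. We use the reduced case. Then $\Gamma$ lies in degrees $\leq0$, so
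\[
Z=U\eta_1+V\eta_2+T\eta_1\eta_2
\]
with $U,V$ of degree $0$ and $T$ of degree $-1$. Below, $\Sym$ means substitute $U,V$ for $u,v$, then average over all orderings of the factors.

\begin{lemma}\label{lem:UVT}
The equation $\dot Z=\cV(Z)$ is equivalent to
\[
\dot U=\Sym(\xi^u-\xi^aU'),\qquad\dot V=\Sym(\xi^v-\xi^aV'),\qquad\dot T=-\big(\Sym(\xi^aT)\big)'.
\]
\end{lemma}
\begin{proof}
Here $Z_1=U-T\eta_2$ and $Z_2=V+T\eta_1$, and the first two equations follow. The coefficient of $\eta_1\eta_2$ in $\cV(Z)$ is
\[
\Sym\big((\partial_u\xi^u+\partial_v\xi^v)T-\xi^aT'-(\partial_u\xi^a)U'T-(\partial_v\xi^a)V'T\big).
\]
Since $\partial_u\xi^u+\partial_v\xi^v=-\partial_a\xi^a$, this is the stated total derivative.
\end{proof}

Define $\Tr\colon A\to\K$ to be zero in degrees $0$ and $1$, and to send $f\eta_1\eta_2$ to the sum of the residues of $\mathrm{tr}(f)\,da$ at the points of $C\setminus C_2$. It vanishes on $A_1$, and by the residue theorem it vanishes on $A_2$. The pairing $\Tr(fg)$ is graded symmetric, and by Serre duality it is perfect on $H^0\times H^1$. After altering $H^1$ by the graph of a linear map to $H^0$, we may assume that $H^1$ is isotropic. Take $A_i^\circ=A_i\cap(H^1)^\perp$ in \eqref{eq:split}. Then $H^1$ is orthogonal to every summand except $H^0$.

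\begin{thm}\label{thm:CY}
With this splitting, $\Gamma$ has generators $x_i$, $x_i^*$, $t$ of degrees $0,-1,-2$, dual to bases of $\Ext^1$, $\Ext^2$, $\Ext^3$, such that
\[
dx_i^*=\delta_i\sW,\qquad dt=\sum[x_i^*,x_i].
\]
Here $\delta_i$ is the cyclic derivative, and the degree $l$ part of $\sW$ is $1/l$ times that of $\sum x_i\,dx_i^*$. In other words, $\Gamma$ is the completed Ginzburg \textnormal{DG}-algebra \textnormal{\cite{Ginzburg}} of $\sW$.
\end{thm}
\begin{proof}
Let $t=\Tr\beta$, which is the generator of degree $-2$. By \ref{lem:UVT}, $\Tr Z$ is constant on $[0,1]$, since derivatives have no residues. It vanishes at $s=\pm1$. Integrating \eqref{eq:BVP} over $[-1,0]$, and using the orthogonality,
\begin{equation}\label{eq:dt}
0=dt+\Tr\Big[\int_{-1}^0Z\,ds,\ \beta\Big]=dt+\Tr[\alpha,\beta].
\end{equation}
Choose dual bases of $H^0$ and $H^1$, and adjust the signs of the generators of degree $-1$. Then \eqref{eq:dt} reads $dt=\sum[x_i^*,x_i]$. Put $r_i=dx_i^*$, which is a series in the $x_j$. Since $d^2t=0$ we have $\sum r_ix_i=\sum x_ir_i$, so this series is invariant under rotation. Hence $\delta_i\sW=r_i$.
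\end{proof}

\subsection{Rational Curves}
Finally, take $C\cong\mathbb{P}^1$ and $\cF=\cO_C$, with the gluing \eqref{eq:glue}.

\begin{thm}\label{thm:rational}
In \ref{thm:CY} the generators can be chosen so that
\[
dx_j^*=\sum_{l\geq2}\ \sum_{i_1,\dots,i_l}\mathsf{c}(j,i_1,\dots,i_l)\,x_{i_1}\cdots x_{i_l},
\]
and then $\sW$ is the series \eqref{eq:W}. In particular, Theorem~\ref{intro:rational} holds.
\end{thm}
\begin{proof}
Here $A=\K[a^{\pm1}]\otimes\bigwedge(\eta)$ and $A_1=\K[a]\otimes\bigwedge(\eta)$, whilst $A_2$ is generated over $\K[a^{-1}]$ by $1$, $a^n\eta_1$, $a^{-n-2}\eta_2$ and $a^{-2}\eta_1\eta_2$. Use the splitting by monomials, which has the required orthogonality, and write
\[
\alpha=\sum_{i=0}^nx_ia^i\eta_1,\qquad\beta=-\sum_{i=0}^nx_i^*a^{-i-1}\eta_2+t\,a^{-1}\eta_1\eta_2.
\]
Then \eqref{eq:dt} gives $dt=\sum[x_i^*,x_i]$. Put $r_i=dx_i^*$, and expand
\[
U=\sum u_i(s)\,a^i,\qquad V=\sum v_i(s)\,a^{-i-1},
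\]
so that the charge of a bead is the corresponding power of $a$.

On $[-1,0]$, the term $[Z,\beta]$ is a multiple of $\eta_1\eta_2$. So $U$ is constant there, and $V(0)=V(-1)-\sum r_ia^{-i-1}$. Setting $x_i=0$ for $i<0$, the conditions in \eqref{eq:BVP} give
\begin{equation}\label{eq:bdry}
\begin{gathered}
u_i(0)=x_i\ \text{ and }\ v_i(1)=0\quad(i\leq n),\qquad u_i(1)=v_i(0)=0\quad(i>n),\\
r_i=-v_i(0)\quad(0\leq i\leq n).
\end{gathered}
\end{equation}
On $[0,1]$, by \ref{lem:UVT} and \eqref{eq:xi},
\[
\dot U=-\Sym(F_v+G_vU'),\qquad\dot V=\Sym(F_u-G_a-G_vV').
\]
Consider the $(p,q,m)$ term of \eqref{eq:theta}. Its normalisation turns each average into a plain sum over words. So it contributes $-a^{-m-1}$ times the sum of all words with $p$ letters $U$ and $q-1$ letters $V$ to $\dot U$, where a resulting word in beads is weighted by $\lambda_{pqm}+m_u\mu_{pqm}$. Here $m_u$, the charge of its $u$-beads, comes from $U'$. Likewise it contributes to $\dot V$ the words with $p-1$ letters $U$ and $q$ letters $V$, multiplied by $a^{-m-1}$ and weighted by $\lambda_{pqm}+(m-m_v)\mu_{pqm}$, where $m_v$ is the charge of the $v$-beads. Comparing powers of $a$ gives
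\begin{equation}\label{eq:modes}
\dot u_i=-\sum_w\wt(v_iw)\,w,\qquad\dot v_i=\sum_w\wt(u_iw)\,w.
\end{equation}
The sums run over all words $w$ in at least two beads, and $\wt$ is the weight of the necklace obtained by closing up.

Define $P_i(s,s')$ to be $-1$ if $i\leq n$ and $s>s'$, to be $1$ if $i>n$ and $s<s'$, and to be $0$ otherwise. Integrating \eqref{eq:modes} subject to \eqref{eq:bdry}, and now setting also $x_i=0$ for $i>n$,
\begin{align*}
u_i(s)&=x_i+\int_0^1P_i(s,s')\sum_w\wt(v_iw)\,w(s')\,ds',\\
v_i(s)&=\int_0^1P_i(s',s)\sum_w\wt(u_iw)\,w(s')\,ds',\\
r_j&=\int_0^1\sum_w\wt(u_jw)\,w(s)\,ds.
\end{align*}
Substitute the first two equations repeatedly into the third. At each step a bead is either replaced by some $x_i$, or tied to a new necklace. So the terms of $r_j$ are indexed by unnumbered trees of necklaces that satisfy \ref{def:tree}(1) and (3), rooted at a bead $u_j$. Each necklace carries its weight and a time in $[0,1]$. Each string carries $P_i(s,s')$, where $s$ is the time at its $u_i$ end and $s'$ the time at its $v_i$ end.

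For a tree with $k$ necklaces, cut $[0,1]^k$ into $k!$ simplices according to the order of the times. This numbers the necklaces. On each simplex the product of the $P_i$ vanishes unless \ref{def:tree}(2) holds, and it is then $-1$ to the number of negative strings. This proves the formula for $r_j$.

An unrooted tree $\tau$ with $l$ untied beads has $l/|\Aut\tau|$ rootings up to isomorphism, so the potential in \ref{thm:CY} is \eqref{eq:W}. The products are read off using \S\ref{sub:MC}. No word in $d$ has two odd letters, so any signs are absorbed by rescaling the $\mathsf{X}_i$ and $\mathfrak{s}$.
\end{proof}

\section{Corollaries}
This section records consequences for a smooth rational curve $C$ in a Calabi--Yau 3-fold. Recall that $\Jac(\sW)$ is the quotient of the completed free algebra by the closed ideal generated by the $\delta_i\sW$.

\begin{cor}\label{cor:NC}
There is an isomorphism $\Ldef\cong\Jac(\sW)$, with $\sW$ as in \eqref{eq:W}.
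\end{cor}
\begin{proof}
Take $\mathrm{H}^0(\Gamma)$ in \ref{thm:rational}.
\end{proof}

\begin{cor}\label{cor:leading}
Let $n\geq1$, and choose the gluing to satisfy \eqref{eq:normal}. If all $\lambda_{p0m}$ vanish, then $\sW=0$. Otherwise let $\nu$ be the least $p$ for which some $\lambda_{p0m}\neq0$. Then $\sW$ has order $\nu$, and agrees with $\sum\lambda_{p0m}\cN^p_m$ in degree $\nu$. If $n=1$, they agree in all degrees $\leq\nu+2$.
\end{cor}
\begin{proof}
A tree with $k$ necklaces has exactly $k-1$ beads $v_*$, so some necklace has $q=0$. If the weight is nonzero, this necklace has length at least $\nu$. By \eqref{eq:count}, a tree with $k\geq2$ then has degree greater than $\nu$. The $\cN^\nu_m$ with $0\leq m\leq n\nu$ are linearly independent, even after abelianising, so the degree $\nu$ part is nonzero.

If $n=1$, then \eqref{eq:normal} forces $p>3q$, so every necklace of nonzero weight with $q\geq1$ has length at least five. A tree with $k\geq2$ contains such a necklace, and so has degree at least $\nu+3$.
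\end{proof}

In particular, if the commutative deformations of $C$ are unobstructed then $\sW=0$, and so the noncommutative deformations are unobstructed too.

We will twice use the following standard fact. An isomorphism between quotients of completed free algebras, by ideals contained in $\m^2$, lifts to an isomorphism of the free algebras which matches the ideals.

\begin{cor}\label{cor:realise}
Let $\sW'$ be a potential of order $\nu\geq3$ in $n+1\geq2$ variables. If $\Jac(\sW')\cong\Ldef$ for some $C$, then after a linear change of variables its degree $\nu$ part $\sW'_\nu$ is a necklace potential. If $\sW'=\sW'_\nu$, the converse holds.
\end{cor}
\begin{proof}
Take $\sW$ as in \ref{cor:leading}. After a linear change of variables, the isomorphism lifts to an automorphism which is the identity modulo $\m^2$. Comparing the lowest degree parts of the two ideals shows that $\sW$ has order $\nu$, and that each $\delta_i\sW'_\nu$ is a linear combination of the $\delta_j\cN^\nu_m$. So the coefficients of $\delta_i\sW'_\nu$ depend only on the sum of the indices.

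Write $\sW'_\nu$ with rotation invariant coefficients. By the above, the coefficient of $x_{i_1}\cdots x_{i_\nu}$ is unchanged by any alteration of the indices that fixes one of them and preserves their sum. Any two sequences with the same sum are joined by moves that alter only two entries, and $\nu\geq3$. Hence the coefficient depends only on the sum, as required.

Conversely, $\sum_m\lambda_{\nu0m}\cN^\nu_m$ arises from the gluing in which all other scalars are zero.
\end{proof}

\section{A Curve Beyond Necklace Potentials}
This section proves \ref{intro:sharp}(2). Throughout $n=1$, and we write $x=x_0$ and $y=x_1$. A series in $\free{x,y}$ is \emph{symmetric} if each homogeneous part is a linear combination of powers of linear forms. Equivalently, the coefficient of a word does not depend on the order of its letters.

The example is suggested by the correspondence between $(+1)$-curves in surfaces and projective structures in the plane \cite{HuK}. Its deformation algebra remembers four foliations of the plane. If the relations were symmetric, then the ultrahyperbolic equation of John \cite{John} would force all four to consist of straight lines.

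\subsection{The Example}
\begin{prop}\label{prop:example}
For each $\nu\geq3$ there is a $(-3,1)$-curve, in a smooth quasi-projective \textnormal{3}-fold with trivial canonical bundle, such that up to cyclic rotation
\[
\sW\equiv\frac1\nu\sum_{c=1}^4(x+cy+c^2y^4)^\nu\quad\text{modulo }\m^{\nu+4}.
\]
\end{prop}
\begin{proof}
Let the only nonzero scalars be
\[
\lambda_{411}=1,\qquad\lambda_{\nu0m}=\sum_{c=1}^4c^m\quad(0\leq m\leq\nu+1),\qquad\lambda_{\nu+3,0,m}=\frac{\nu+3}{2}\,\lambda_{\nu,0,m-2}.
\]
Write $|w|_y$ for the number of letters $y$ in a word $w$. By \eqref{eq:count}, three kinds of tree have degree at most $\nu+3$. Single necklaces of length $\nu$ give $\frac1\nu\sum_c(x+cy)^\nu$. Those of length $\nu+3$ give
\begin{equation}\label{eq:cancel}
\frac12\sum_{|w|=\nu+3}\lambda_{\nu,0,|w|_y-2}\,w.
\end{equation}
The third kind ties a necklace $u_iw$ of length $\nu$ to a necklace $v_iw'$ of length $5$. The second of these must have charge $1$, so $i=|w'|_y-2$, and the first then has charge $|ww'|_y-2$. The string is negative unless $w'=y^4$. The tree has word $ww'$ and weight $\pm\frac12\lambda_{\nu,0,|ww'|_y-2}$. Adding \eqref{eq:cancel} cancels the negative terms and doubles the positive ones, which leaves
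\[
\sum_{|w|=\nu-1}\lambda_{\nu,0,|w|_y+2}\,wy^4=\sum_cc^2(x+cy)^{\nu-1}y^4.
\]
This proves the formula for the formal gluing.

To make the gluing algebraic, we approximate $\sigma$ by shears, as in \cite{Anick}. Here $G=0$, and each homogeneous part of $F$ is a finite sum of terms $f(a)(u+bv)^k$ with $b\in\K$. The flow of such a term is a polynomial automorphism of $\K[a^{\pm1},u,v]$ which fixes $a$ and has Jacobian $1$. By the Baker--Campbell--Hausdorff formula and induction on $k$, some finite composite of these flows has $G=0$ and the same $F$ modulo $I^{\nu+4}$. By \eqref{eq:count}, it has the same $\sW$ modulo $\m^{\nu+4}$. Glue two copies of $\mathbb{A}^3$ by \eqref{eq:glue} using this composite. The result is smooth and affine over $\mathbb{P}^1$, hence quasi-projective, and $da\wedge du\wedge dv$ extends to a volume form.
\end{proof}

\subsection{Two Lemmas}
For $U\in\K[\![x,y]\!]$ set
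\[
\curv(U)=U_y^2U_{xx}-2U_xU_yU_{xy}+U_x^2U_{yy},
\]
which measures the curvature of the level sets of $U$. The first lemma is a case of the classical obstruction to linearising a $4$-web.

\begin{lemma}\label{lem:web}
There are no $X=x+\varphi$ and $Y=y+\psi$, with $\varphi,\psi\in(x,y)^2\subset\K[\![x,y]\!]$, such that $\curv(X+cY+c^2Y^4)\in(x,y)^3$ for $c=1,2,3,4$.
\end{lemma}
\begin{proof}
Suppose that there are, and that $\varphi,\psi\in(x,y)^k$ with $2\leq k\leq4$. Let $f,g$ be their parts of degree $k$, and let $\varepsilon$ be $1$ if $k=4$ and $0$ otherwise. The degree $k-2$ part of the curvature is $(\partial_y-c\,\partial_x)^2(f+cg+\varepsilon c^2y^4)$. This has degree at most three in $c$, and vanishes for four values of $c$. Hence
\begin{equation}\label{eq:web}
f_{yy}=0,\qquad g_{yy}=2f_{xy},\qquad f_{xx}-2g_{xy}+12\varepsilon y^2=0,\qquad g_{xx}=0.
\end{equation}

If $k=2$, these give $(f,g)=(x\ell,y\ell)$ for a linear form $\ell$. Now $-\curv(U)$ is the Wronskian of $1,x,y$ with respect to the derivation $U_y\partial_x-U_x\partial_y$. So a projective change of coordinates multiplies it by a unit. Passing to the coordinates $x/(1-\ell)$, $y/(1-\ell)$, we may assume that $k\geq3$.

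If $k=3$, differentiating \eqref{eq:web} once shows that all third derivatives of $f$ and $g$ vanish. So we may assume that $k=4$. The first two equations give $g_{yyy}=0$. Applying $\partial_y^2$ to the third then gives $24=0$, a contradiction.
\end{proof}

Let $S=\K[\![x_1,y_1,x_2,y_2]\!]$, with maximal ideal $\n$, and put $\fa_k=(x_1,y_1)^k+(x_2,y_2)^k$. For a series $U$ in $x,y$, write $U_{(j)}=U(x_j,y_j)\in S$.

\begin{lemma}\label{lem:ann}
Let $e\geq15$, and let $U$ be a series without constant term whose linear part is $x+cy$. Set $f=U_{(1)}-U_{(2)}$ and $P=\sum_{i=0}^{e-1}U_{(1)}^iU_{(2)}^{e-1-i}$. If $gP\in\fa_{e-1}+\n^{e+12}$, then $g\in(f)+\n^{13}$.
\end{lemma}
\begin{proof}
Changing coordinates, we may assume that $U=x$. Since $fP\in\fa_e$, we may reduce $g$ modulo $f$, and so assume that $g$ does not involve $x_2$. Suppose that $x_1^iy_1^jy_2^k$ occurs in $g$, with $i+j+k\leq12$. Then $x_1^{i+k+1}y_1^jx_2^{e-2-k}y_2^k$ occurs in $gP$ with the same coefficient. Its bidegree is $(i+j+k+1,\,e-2)$. Both entries are at most $e-2$ and their sum is at most $e+11$, so it does not lie in the monomial ideal $\fa_{e-1}+\n^{e+12}$. This is a contradiction.
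\end{proof}

\subsection{The Obstruction}
\begin{thm}\label{thm:counter}
Let $\nu\geq16$, and let $C$ be the curve of \ref{prop:example}. Then $\Ldef/\m^{\nu+3}$ is not isomorphic to $\free{x,y}/J'$ for any ideal $J'$ generated by $\m^{\nu+3}$ and symmetric series.

Consequently $\Ldef$ is not the Jacobi algebra of a necklace potential, the neighbourhood of $C$ is not of the type considered in \textnormal{\cite{BW}}, and Theorem~\ref{intro:sharp}\textnormal{(2)} holds.
\end{thm}
\begin{proof}
Put $e=\nu-1$, and suppose that $J'$ exists. Lift the isomorphism to an automorphism $\psi$ of $\free{x,y}$. Linear changes of variables preserve symmetric series, so we may assume that $\psi$ is the identity modulo $\m^2$. Set $U_c=\psi(x+cy+c^2y^4)$ for $c=1,\dots,4$. Taking cyclic derivatives in \ref{prop:example} shows that
\[
\textstyle\sum_cU_c^e\ \in\ J'\ \subset\ (U_1^e,\dots,U_4^e)+\m^{e+4}.
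\]
As $J'\subset\m^e$, some linear combination $r\in J'$ of the symmetric generators has lowest order term $\sum_c(x+cy)^e$.

\medskip
\noindent\emph{Step 1: a solution of John's equation.}
Define a continuous linear map $\Delta\colon\free{x,y}\to S$ by $\Delta x=1$, $\Delta y=0$ and $\Delta(fg)=\Delta(f)\,g_{(2)}+f_{(1)}\Delta(g)$. Put
\[
E=\Delta r,\qquad\Box=\partial_{x_1}\partial_{y_2}-\partial_{y_1}\partial_{x_2}.
\]
For a linear form $\ell$, the element $\Delta(\ell^k)$ is a polynomial in $\ell_{(1)}$ and $\ell_{(2)}$, so it is killed by $\Box$. Since $r$ is symmetric, $\Box E=0$.

Let $f_c$ and $P_c$ be the elements attached to $U_c$ in \ref{lem:ann}. Then $f_cP_c\in\fa_e$ and $\Delta(U_c^e)=P_c\,\Delta U_c$. By the Leibniz rule there are $g_c\in S$ with
\begin{equation}\label{eq:E}
E\equiv\textstyle\sum_cg_cP_c\quad\text{modulo }\fa_e+\n^{e+3}.
\end{equation}
Compare terms of degree $e-1$, and restrict to the diagonal. The four powers $(x+cy)^{e-1}$ are linearly independent, so $g_c(0)=1$. In particular each $g_c$ is a unit.

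\medskip
\noindent\emph{Step 2: separating the four terms.}
For $f\in S$ put $\langle f\rangle=f_{x_1}f_{y_2}-f_{y_1}f_{x_2}$. The product rule gives
\[
2\langle f\rangle E=\Box(f^2E)-2f\,\Box(fE)+f^2\,\Box E.
\]
Take $f=f_1f_2f_3f_4\in\n^4$. By \eqref{eq:E}, $fE\in\fa_e+\n^{e+7}$ and $f^2E\in\fa_e+\n^{e+11}$. Since $\Box\fa_e\subset\fa_{e-1}$, it follows that
\[
\langle f\rangle E\in\fa_{e-1}+\n^{e+9}.
\]
Fix $c$, and multiply this by $\hat f=f/f_c\in\n^3$. Modulo $\fa_e$, this kills the three other terms in \eqref{eq:E}. As $\langle f\rangle\in\n^6$ and $g_c$ is a unit, we obtain $\hat f\langle f\rangle P_c\in\fa_{e-1}+\n^{e+12}$. Now $\langle f\rangle\equiv\hat f^2\langle f_c\rangle$ modulo $f_c$, so \ref{lem:ann} gives
\[
\hat f^3\langle f_c\rangle\in(f_c)+\n^{13}.
\]
In the regular local ring $S/(f_c)$, each $f_{c'}$ with $c'\neq c$ has nonzero linear part $(c'-c)(y_1-y_2)$. So $\hat f^3$ has order exactly nine there, and hence
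\begin{equation}\label{eq:straight}
\langle f_c\rangle\in(f_c)+\n^4.
\end{equation}

\medskip
\noindent\emph{Step 3: straightness.}
Write $U$ for the abelianisation of $U_c$, so that
\[
\langle f_c\rangle=(U_y)_{(1)}(U_x)_{(2)}-(U_x)_{(1)}(U_y)_{(2)}.
\]
The derivation $(U_y)_{(2)}\partial_{x_2}-(U_x)_{(2)}\partial_{y_2}$ kills $f_c$. Apply it to \eqref{eq:straight}, then restrict to the diagonal, where $f_c=0$. The result is $\curv(U)\in(x,y)^3$. This holds for all four values of $c$, which contradicts \ref{lem:web} applied to the abelianisations of $\psi(x)$ and $\psi(y)$.

\medskip
For the consequences, recall that every minimal model presents $\Ldef$, with relations dual to its products on degree one inputs. If the products $\mathsf{m}_l$ with $l\leq\nu+2$ were independent of the order of these inputs, then the relations would be symmetric modulo $\m^{\nu+3}$. The same would be true if the potential agreed with a necklace potential in degrees $\leq\nu+3$.
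\end{proof}

\begin{thebibliography}{BBR}

\bibitem[A]{Anick}
D.~J.~Anick, \emph{Limits of tame automorphisms of $k[x_1,\dots,x_N]$}, J.\ Algebra \textbf{82} (1983), 459--468.

\bibitem[AK]{AK}
P.~S.~Aspinwall, S.~Katz, \emph{Computation of superpotentials for D-branes}, Comm.\ Math.\ Phys.\ \textbf{264} (2006), 227--253.

\bibitem[BBR]{BBR}
G.~Bonelli, L.~Bonora, A.~Ricco, \emph{Conifold geometries, topological strings and multi-matrix models}, arXiv:hep-th/0507224.

\bibitem[BW]{BW}
G.~Brown, M.~Wemyss, \emph{Derived deformation theory of crepant curves}, arXiv:2310.06133.

\bibitem[CF]{CF}
A.~S.~Cattaneo, G.~Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv.\ Math.\ \textbf{208} (2007), 521--548.

\bibitem[C]{Clemens}
H.~Clemens, \emph{Moduli schemes associated to $K$-trivial threefolds as gradient schemes}, J.\ Algebraic Geom.\ \textbf{14} (2005), 705--739.

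\bibitem[F]{Ferrari}
F.~Ferrari, \emph{Planar diagrams and Calabi--Yau spaces}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{7} (2003), 619--665.

\bibitem[G]{Ginzburg}
V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[HK1]{HK}
Z.~Hua, B.~Keller, \emph{Cluster categories and rational curves}, Geom.\ Topol.\ \textbf{28} (2024), 2569--2634.

\bibitem[HK2]{HuK}
J.~C.~Hurtubise, N.~Kamran, \emph{Projective connections, double fibrations, and formal neighbourhoods of lines}, Math.\ Ann.\ \textbf{292} (1992), 383--409.

\bibitem[J]{John}
F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math.\ J.\ \textbf{4} (1938), 300--322.

\bibitem[K1]{Kadeishvili}
T.~V.~Kadeishvili, \emph{On the theory of homology of fiber spaces}, Uspekhi Mat.\ Nauk \textbf{35} (1980), no.~3, 183--188.

\bibitem[K2]{Katz}
S.~Katz, \emph{Versal deformations and superpotentials for rational curves in smooth threefolds}, Contemp.\ Math.\ \textbf{312} (2002), 129--136.

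\bibitem[K3]{Kawamata}
Y.~Kawamata, \emph{On non-commutative formal deformations of coherent sheaves on an algebraic variety}, EMS Surv.\ Math.\ Sci.\ \textbf{8} (2021), 237--263.

\bibitem[K4]{Keller}
B.~Keller, \emph{$A$-infinity algebras, modules and functor categories}, Contemp.\ Math.\ \textbf{406} (2006), 67--93.

\bibitem[KS]{KS}
M.~Kontsevich, Y.~Soibelman, \emph{Homological mirror symmetry and torus fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), 203--263, World Scientific, 2001.

\bibitem[M]{Myers}
R.~C.~Myers, \emph{Dielectric-branes}, J.\ High Energy Phys.\ (1999), no.~12, 022.

\bibitem[N]{Namba}
M.~Namba, \emph{On maximal families of compact complex submanifolds of complex manifolds}, Tohoku Math.\ J.\ \textbf{24} (1972), 581--609.

\bibitem[R]{Ricco}
A.~Ricco, \emph{Brane superpotential and local Calabi--Yau manifolds}, arXiv:0805.2738.

\bibitem[S]{Segal}
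E.~Segal, \emph{The $A_\infty$ deformation theory of a point and the derived categories of local Calabi--Yaus}, arXiv:math/0702539.

\bibitem[V]{VdB}
M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, arXiv:1008.0599.

\bibitem[W]{Wemyss}
M.~Wemyss, \emph{The taming of 3-fold flops}, arXiv:2610.31079.

\end{thebibliography}
\end{document}
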